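# Local Measurement of the Entanglement and Discord between a Qubit and an Unknown Environment

Claude

*Autonomous unpublished manuscript*

**A qubit can reveal its quantum correlations with an environment that nobody controls [1,2]. The local detection method, demonstrated with a trapped ion by Gessner et al. [3], gives a lower bound on the quantum discord. This bound can be loose or zero, it does not certify entanglement in mixed states, and it has no counterpart from above. Here we address these limitations theoretically, using sequences of operations on the qubit. We construct assumption-free lower bounds on discord and entanglement negativity which, for every finite environment, converge to the largest values that local experiments can certify. For almost all Hamiltonians these are the true values. For the trapped ion, $L$ sideband pulses give the discord to within $2/[\pi(L+1)]$ at any temperature. Our main result concerns thermal equilibrium. There, a fixed local protocol measures negativity and discord to any prescribed two-sided accuracy, at a cost that depends on neither the Hamiltonian nor the size of the environment.**

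Entanglement between a small system and its surroundings characterizes strongly coupled open systems, quantum impurities and thermal many-body states. It is a nonlinear function of a density matrix whose dimension is usually large and unknown. It is therefore natural to ask how much of it can be inferred from the small system alone.

Existing local methods answer this question in part. The method of refs. [1–3] bounds the discord from below, and also the negativity if the total state is pure [4]. Mixed-state entanglement can be witnessed by partially transposing the process matrix [5], or by exploiting a pure-dephasing interaction [6]. A recent single-observable test of correlations assumes a known interaction [7]. Owari et al. identify a finite environment up to local equivalence, using entangled ancillas and postselection [8]. In equilibrium, two-point response functions give the quantum Fisher information [9] and related discord-type quantities [10]. The low-temperature negativity of Kondo impurities has been related to expectation values of the impurity spin [11]. To our knowledge, no earlier local protocol determines the entanglement of a mixed state with an error guarantee that is uniform over all environments.

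We consider a qubit $S$ and an environment $E$ in a state $\rho$. They evolve under $U(t)=e^{-iHt}$, where $H$ is unknown and $\hbar=1$. Rotations and projective measurements of the qubit are taken to be ideal and instantaneous. The quantities of interest have the form

$$
Q(\rho)=\|\Delta\|,\qquad \Delta=\sum_{\mu=0}^{3}c_\mu\,\sigma_\mu\rho\,\sigma_\mu,\qquad \sum_\mu|c_\mu|\le1. \tag{1}
$$

Here $\|\cdot\|$ is the trace norm, $\sigma_\mu=\mathbb I,\sigma_x,\sigma_y,\sigma_z$ act on $S$, and the $c_\mu$ are real.

For $c=(1,0,0,-1)/4$, $Q$ is the discord measure $\mathcal D=\frac12\|\rho-\rho'\|$ of ref. [3]. In this case $\rho'=(\rho+\sigma_z\rho\sigma_z)/2$, and the $z$ axis is chosen to diagonalize $\rho_S$. For $c=(-1,1,1,1)/4$, the qubit identity behind the reduction criterion [12] gives $\Delta=\frac12\sigma_y\rho^{T_S}\sigma_y$. Then $Q=\mathcal N+\frac12$, where $\mathcal N=\frac12(\|\rho^{T_S}\|-1)$ is the negativity [13].

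Instead of observing the qubit once, we intervene at $k$ times separated by a step $\tau$. For a word $w\in\{0,1,2,3\}^k$, let $V_w=\sigma_{w_k}U(\tau)\cdots\sigma_{w_1}U(\tau)$, and define

$$
\Gamma_k(\Delta)_{ww'}=4^{-k}\,\mathrm{Tr}\{V_w\Delta V_{w'}^\dagger\},\qquad q_k=\|\Gamma_k(\Delta)\|. \tag{2}
$$

Multi-time matrices of this kind are known from dynamical entropies and process tensors [14,15]. Their entries can be measured on the qubit without ancillas (Supplementary Information A). For the discord, $q_1$ is exactly the local trace distance used in ref. [3].

**Result 1.** *For any state and any environment, $q_1\le q_2\le\dots\le Q(\rho)$. If $E$ is finite-dimensional, there is a state $\tilde\rho$ that gives the same statistics as $\rho$ in every local experiment and satisfies, for all but countably many $\tau$,*

$$
(1-C\lambda^k)\,Q(\tilde\rho)\le q_k\le Q(\tilde\rho). \tag{3}
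$$

*The constants $C$ and $\lambda<1$ depend only on $H$ and $\tau$. For almost every $H$, we have $\tilde\rho=\rho$ for all $\rho$.*

The limit is optimal. A valid lower bound must also hold for $\tilde\rho$, so no local method can certify more, even with ancillas or with knowledge of $H$.

The gain over $q_1$ can be complete. For two qubits with antiferromagnetic Heisenberg coupling, the Gibbs state and its dephased version are both stationary. The signal of ref. [3] then vanishes at all times, although the state is entangled at low temperature. The bounds (2) converge to its exact discord and negativity (Supplementary Information B).

For the trapped ion of ref. [3] a simpler protocol suffices. A resonant blue-sideband pulse of duration $t_0$ acts on $\sum_np_n|g,n\rangle\langle g,n|$ and couples $|g,n\rangle$ to $|e,n+1\rangle$ with Rabi frequency $\Omega_n$. With $\theta_n=\Omega_nt_0$, the resulting discord is $\mathcal D=\frac12\sum_np_n|\sin\theta_n|$. A detection pulse of duration $t_1$ gives the signal $\frac12|\sum_np_n\sin\theta_n\sin\Omega_nt_1|$.

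At nonzero temperature this signal generally stays a finite distance below $\mathcal D$. In the Lamb–Dicke limit, for example, $\Omega_3=2\Omega_0$, so $|\sin\Omega_0t_1|$ and $|\sin\Omega_3t_1|$ cannot approach one together. We replace the detection pulse by a composite pulse (Supplementary Information C).

**Result 2.** *For each $L\ge1$ there is a sequence of at most $L$ sideband pulses of duration $t_0$, interleaved with $z$ rotations, after which the excited-state populations obtained from $\rho$ and $\rho'$ differ by an amount $d$ with*

$$
\mathcal D-\frac{2}{\pi(L+1)}\le|d|\le\mathcal D. \tag{4}
$$

*The rotation angles depend only on $L$, and not on $p_n$, $\Omega_n$ or $t_0$.*

The $z$ rotations are the AC-Stark shifts already used in ref. [3], and the readout is unchanged. The error is below $0.05$ for $L=13$ and below $0.01$ for $L=63$. The inequality $|d|\le\mathcal D$ remains valid if the model of the ion is wrong. When the $\Omega_n$ are distinct and positive, a version of (2) also converges to the ion's negativity at every temperature.

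An upper bound requires some promise about the state. For $H=0$, a singlet and the maximally mixed state produce identical local data. We show that thermal equilibrium at a known temperature is a sufficient promise (Supplementary Information D).

**Result 3.** *Fix the coefficients $c$, an inverse temperature $\beta>0$ and an accuracy $0<\varepsilon\le\frac12$. There is an explicit randomized sequence of Pauli measurements and $\pm\pi/2$ rotations of the qubit, with a real score $X$, such that*

$$
\big|\langle X\rangle-Q(\gamma)\big|\le\varepsilon \tag{5}
$$

*when it is applied to $\gamma=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$. The same protocol works for every environment and every $H$ with $\mathrm{Tr}\,e^{-\beta H}<\infty$. Each run uses one copy of $\gamma$, $O(\varepsilon^{-4})$ operations and a time $O(\beta\varepsilon^{-8}\log\varepsilon^{-1})$. The score obeys $|X|\le B(\varepsilon)$, where $B$ depends on $\varepsilon$ alone.*

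By Hoeffding's inequality, $2B^2\varepsilon^{-2}\ln(2/\delta)$ runs determine $\mathcal N$ or $\mathcal D$ to within $2\varepsilon$ with probability at least $1-\delta$. No weak-coupling, Gaussian or locality assumption enters, and time is never reversed. The reason a single copy suffices is that free evolution applies the operator $\gamma^{it}$ up to a phase. The dynamics thus supplies nonlinear functions of the state.

For finite environments of any size, a determination at size-independent cost also holds for the mutual information and the entropic discord. Given a bound on $\|[H,\sigma_\mu]\|_\infty$, it extends to nonequilibrium states produced from $\gamma$ by operating on the qubit (Supplementary Information E).

The three results differ in practical reach. Result 2 needs only existing experimental tools. The matrix in Result 1 has $16^k$ entries. In Result 3 our estimate is $\ln\ln B=O(\varepsilon^{-8}\log\varepsilon^{-1})$, which is far too large for an experiment. That result establishes that the size of the environment is no obstacle in principle. One of its two exponentials comes from inferring out-of-time-order correlators from time-ordered ones, a task known to be hard in general [16]. We leave open whether it can be avoided.

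## Supplementary Information

### A. Implementing the local sequences

For a Pauli operator $\sigma$, let $P_\pm=(\mathbb I\pm\sigma)/2$ and $R=e^{-i\pi\sigma/4}$. Direct expansion gives the known identity [17]

$$
\sigma A=(P_+AP_+-P_-AP_-)+\tfrac i2\,(RAR^\dagger-R^\dagger AR). \tag{6}
$$

Replacing $i/2$ by $-i/2$ gives $A\sigma$.

To realize (6), we measure $\sigma$ with probability $1/2$ and assign the weight $\pm2$ to the outcome $\pm1$. With probability $1/4$ each, we instead apply $R$ or $R^\dagger$ and assign the weight $2i$ or $-2i$.

Now take any sequence of $m$ left or right multiplications of the state by Pauli operators, separated by forward evolutions. By linearity, the trace of the final operator is the mean of the product of the weights. This product has modulus at most $2^m$. Each entry of (2) is a linear combination of four such traces.

### B. Convergence of the lower bounds

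#### 1. Validity

The operator $2^{-k}\sum_wV_w\otimes|w\rangle$ is an isometry. The map $\Gamma_k$ consists of this isometry followed by the trace over $SE$. It is therefore a channel, and contractivity gives $q_k\le Q(\rho)$. Tracing out the last letter of $w$ turns $\Gamma_k$ into $\Gamma_{k-1}$, so $q_{k-1}\le q_k$.

By orthogonality of the Pauli operators, $\Gamma_1(\Delta)$ is unitarily equivalent to $\frac12\mathbb I\otimes\mathrm{Tr}_E\{U(\tau)\Delta U^\dagger(\tau)\}$. For the discord, this identifies $q_1$ with the signal of ref. [3].

#### 2. The locally equivalent state

Let $E$ be finite-dimensional, and let $\mathcal M$ be the algebra generated by all $\sigma_\mu(t)=U^\dagger(t)\sigma_\mu U(t)$. Its commutant $\mathcal M'$ acts on $E$ alone. Define $\tilde\rho$ as the Haar average of $u\rho u^\dagger$ over the unitaries $u\in\mathcal M'$.

Every outcome probability of a local experiment, including experiments with ancillas and feedback, has the form $\mathrm{Tr}\,\rho M$ with $M\in\mathcal M$. Hence $\rho$ and $\tilde\rho$ give the same statistics. In particular, $q_k\le Q(\tilde\rho)$.

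Decompose the Hilbert space as $\bigoplus_\alpha\mathbb C^{D_\alpha}\otimes\mathbb C^{m_\alpha}$, with $\mathcal M$ the direct sum of the full matrix algebras on the first factors. Let $\Delta_\alpha$ be the diagonal block $\alpha$ of $\Delta$, traced over the second factor. The Haar average commutes with qubit operations and maps $\Delta$ to $\bigoplus_\alpha\Delta_\alpha\otimes\mathbb I/m_\alpha$. Thus

$$
Q(\tilde\rho)=\sum_\alpha\|\Delta_\alpha\|. \tag{7}
$$

The algebra $\mathcal M$ contains the Fourier component of each $\sigma_\mu(t)$ at each Bohr frequency. For almost every $H$, the differences $E_a-E_b$ with $a\ne b$ are all distinct, and $\langle a|\sigma_x|b\rangle\neq0$ in the energy basis. Then $\mathcal M$ contains every $|a\rangle\langle b|$, so $\tilde\rho=\rho$. The same conclusion holds for the Heisenberg pair, where the $\sigma_\mu$ and $[H,\sigma_\mu]$ generate all operators.

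#### 3. Exponential convergence

Choose $\tau$ so that distinct Bohr frequencies $\omega$ have distinct phases $e^{i\omega\tau}$. This excludes countably many values. By the Vandermonde determinant, the operators $\sigma_\mu(j\tau)$ with $j\ge1$ span all Fourier components, and so they generate $\mathcal M$.

Write $V_w=U(k\tau)L_w$, where $L_w=\sigma_{w_k}(k\tau)\cdots\sigma_{w_1}(\tau)\in\mathcal M$. Let $\mathcal U$ denote conjugation by $U(\tau)$, and let

$$
\mathcal P_j(Y)=\tfrac14\sum_\mu\sigma_\mu(j\tau)\,Y\,\sigma_\mu(j\tau).
$$

This is the Hilbert–Schmidt orthogonal projection onto the commutant of the $\sigma_\mu(j\tau)$. We have

$$
\mathcal T_k(Y):=4^{-k}\sum_wL_wYL_w^\dagger=\mathcal P_k\cdots\mathcal P_1(Y)=\mathcal U^{-k}(\mathcal P_0\,\mathcal U)^k(Y). \tag{8}
$$

The map $\mathcal T_k$ fixes $\mathcal M'$ pointwise. Both $\mathcal P_0$ and $\mathcal U$ preserve the orthogonal complement of $\mathcal M'$.

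Suppose $Y$ lies in this complement and $\mathcal P_0\,\mathcal U(Y)=e^{i\phi}Y$. Then none of the projections in (8) reduces its norm, so $\mathcal P_j(Y)=Y$ for all $j\geq 1$. This puts $Y$ in $\mathcal M'$, and hence $Y=0$. The spectral radius of $\mathcal P_0\,\mathcal U$ on the complement is therefore less than one. It follows that $\mathcal T_k$ converges exponentially to the projection onto $\mathcal M'$, which is the Haar average over the unitaries of $\mathcal M$.

Let $L_w^\alpha$ be the blocks of $L_w$, and set

$$
A_{w,(\alpha ij)}=2^{-k}\sqrt{D_\alpha}\,(L^\alpha_w)_{ij},\qquad \hat\Delta=\bigoplus_\alpha\frac{\mathbb I_{D_\alpha}}{D_\alpha}\otimes\Delta_\alpha .
$$

Then $\Gamma_k(\Delta)=A\hat\Delta A^\dagger$, and $\|\hat\Delta\|=Q(\tilde\rho)$ by (7).

The entries of $A^\dagger A$ are matrix elements of $\mathcal T_k$, multiplied by $\sqrt{D_\alpha D_{\alpha'}}$. By Schur orthogonality their limit is the identity matrix, so $\|A^\dagger A-\mathbb I\|_\infty\le C\lambda^k$. When $C\lambda^k<1$, the matrix $A$ has a left inverse of norm at most $(1-C\lambda^k)^{-1/2}$. This gives the lower bound in (3), which is trivial otherwise. Result 1 follows.

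### C. Composite pulses on the blue sideband

#### 1. Realizable response functions

Treat each doublet $\{|e,n+1\rangle,|g,n\rangle\}$ as a spin with Pauli operators $\boldsymbol\Sigma$. A sideband pulse of duration $t_0$ rotates it about $x$ by $\theta_n$. A Stark shift rotates all doublets about $z$ by a common angle. In this notation,

$$
\rho-\rho'=\bigoplus_n\tfrac12p_n\sin\theta_n\,\Sigma_y .
$$

If a sequence $W$ satisfies $W^\dagger\Sigma_zW=\mathbf b(\theta_n)\cdot\boldsymbol\Sigma$ in doublet $n$, the population difference is

$$
d=\tfrac12\sum_np_n\sin\theta_n\;b_y(\theta_n). \tag{9}
$$

Let $f$ be a real odd trigonometric polynomial of degree at most $L$ with $|f|\le1$. We show that at most $L$ pulses realize $b_y=\pm f$. The argument is the Shinnar–Le Roux construction [18], also used in quantum signal processing [19], and we include it for completeness.

The polynomial $1-f^2$ is even and nonnegative. By the Fejér–Riesz theorem it equals $|P(e^{i\theta})|^2$ for a real polynomial $P$ of degree at most $2L$. Put $b_y=f$ and $b_z+ib_x=e^{-iL\theta}P(e^{i\theta})$. Then $\mathbf b$ is a unit vector of degree at most $L$, with $b_x,b_y$ odd and $b_z$ even.

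Suppose such a vector has degree $l\ge1$, with leading terms $(a_x\sin l\theta,\,a_y\sin l\theta,\,a_z\cos l\theta)$. The component of $|\mathbf b|^2=1$ at frequency $2l$ gives $a_z^2=a_x^2+a_y^2$. A $z$ rotation, independent of $\theta$, therefore makes $a_x=0$ and $a_y=a_z\neq0$. After this rotation,

$$
u:=b_z+ib_y=\sum_{j=1-l}^{l}u_je^{ij\theta},
$$

with real $u_j$ and $u_l=a_z$, while $b_x$ has degree at most $l-1$.

The component of $|u|^2+b_x^2=1$ at frequency $2l-1$ gives $u_lu_{1-l}=0$, so $u_{1-l}=0$. A sideband pulse maps $u$ to $e^{-i\theta}u$ and leaves $b_x$ unchanged. It thus lowers the degree and preserves the parities. After at most $L$ such steps the vector is $(0,0,\pm1)$, and these steps form the required sequence.

#### 2. Uniform error bound

We take for $f$ the Fejér mean of $\mathrm{sgn}(\sin\theta)$,

$$
f(\theta)=\int_0^{2\pi}F_L(x)\,\mathrm{sgn}\sin(\theta-x)\,dx,\qquad F_L(x)=\frac{\sin^2[(L+1)x/2]}{2\pi(L+1)\sin^2(x/2)} .
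$$

This function is odd and has degree at most $L$. Since $F_L$ is a probability density, $|f|\le1$. For $0<\theta<\pi$,

$$
1-f(\theta)=2\int_\theta^{\theta+\pi}F_L(x)\,dx\le\frac{2[\cot(\theta/2)+\tan(\theta/2)]}{\pi(L+1)}=\frac{4}{\pi(L+1)\sin\theta}.
$$

Hence $0\le|\sin\theta|-f(\theta)\sin\theta\le4/[\pi(L+1)]$ for all $\theta$. Inserting this into (9) proves Result 2.

#### 3. Negativity of the ion

Here $\Delta=\frac12(\mathbb I\otimes\rho_E-\rho)$. Since $\rho_E$ is diagonal in $n$, this operator is block diagonal with respect to the doublets and the uncoupled state $|e,0\rangle$. Restrict the letters in (2) to $\mathbb I$ and $\sigma_z$, and replace $4^{-k}$ by $2^{-k}$. The operators $V_w$ then preserve the blocks.

If the $\Omega_n$ are distinct and positive, the Fourier components of $\sigma_z(t)$ generate the full matrix algebra of each block separately. For $\tau$ outside a countable set, the argument of Section B.3 gives $\|\Gamma_k(\Delta^{(M)})\|\to\|\Delta^{(M)}\|$ for the truncation $\Delta^{(M)}$ to the first $M$ blocks. Since $\Gamma_k$ is contractive and $\|\Delta-\Delta^{(M)}\|\to0$, we obtain $q_k\to\mathcal N+\frac12$.

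### D. Two-sided quantification in thermal equilibrium

We approximate the trace norm by polynomials in a bounded function of $\gamma$. We then express these through qubit correlators at complex times, and finally obtain those correlators from forward evolution. Related expansions in modular correlators are known for perturbations of the logarithm and of the relative entropy [20].

In the first three steps, $\gamma=\sum_ap_a|a\rangle\langle a|$ is any finite-rank operator with $p_a>0$ and $\sum_ap_a\le1$. We write $\gamma^z=\sum_ap_a^z|a\rangle\langle a|$.

#### 1. Dimension-independent approximation of the trace norm

Consider, more generally than in (1), $\Delta=\sum_{i=1}^{\kappa}c_iK_i\gamma K_i^\dagger$ with $\|K_i\|_\infty\le1$ and $\sum_i|c_i|\le1$. Let $\psi(x)=x/(1+x)$, and for $s>0$ put

$$
Y(s)=\sum_ic_iK_i\,\psi(s\gamma)\,K_i^\dagger ,
$$

so that $\|Y(s)\|_\infty\le1$. For an integer $N\ge1$, define

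$$
Q_N=\frac1{C_N}\int_0^\infty\frac{ds}{s^2}\,\mathrm{Tr}\big\{\mathbb I-[\mathbb I-Y(s)^2]^N\big\},\qquad C_N=\frac{4^N}{\binom{2N}{N}}\ge\sqrt{\pi N}. \tag{10}
$$

We claim that

$$
\big|Q_N-\|\Delta\|\big|\le2\sqrt\kappa\,N^{-1/4}. \tag{11}
$$

Let $g(y)=1-(1-y^2)^N$ for $|y|\le1$, and $g(y)=1$ otherwise. The trace in (10) equals $\mathrm{Tr}\,g(Y(s))$. Integration by parts gives

$$
\int_0^\infty\frac{g(y)}{y^2}\,dy=2N\int_0^1(1-y^2)^{N-1}dy=C_N .
$$

Applying this to each eigenvalue of $\Delta$ yields

$$
\int_0^\infty\frac{ds}{s^2}\,\mathrm{Tr}\,g(s\Delta)=C_N\|\Delta\|. \tag{12}
$$

The maximum of $|g'|$ lies at $y^2=1/(2N-1)$, so $|g'|\le2\sqrt N$. The positive and negative parts of $g'$ each have integral one.

Under a Hermitian rank-one perturbation $F$, the eigenvalues of a Hermitian matrix $A$ interlace. They therefore sweep out nonoverlapping intervals of total length $\|F\|$. The change of $\mathrm{Tr}\,g$ is, up to sign, the integral of $g'$ over these intervals. Thus

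$$
|\mathrm{Tr}\,g(A+F)-\mathrm{Tr}\,g(A)|\le\min\{1,\,2\sqrt N\|F\|\}. \tag{13}
$$

Since $0\le x-\psi(x)\le x^2$, the difference $s\Delta-Y(s)$ is a finite sum of terms of rank at most one. The term with indices $(i,a)$ has trace norm at most $|c_i|s^2p_a^2$. We apply (13) to these terms successively and use $\int_0^\infty s^{-2}\min\{1,\alpha s^2\}\,ds=2\sqrt\alpha$. Comparing (10) with (12) gives

$$
C_N\big|Q_N-\|\Delta\|\big|\le\sum_{i,a}2p_a\big(2\sqrt N|c_i|\big)^{1/2}\le2\sqrt{2\kappa}\,N^{1/4},
$$

which proves (11). The dimension drops out because each eigenvector of $\gamma$ contributes in proportion to its probability.

For (1) we have $\kappa=4$. We choose $N=\lceil(12/\varepsilon)^4\rceil$, so that this step contributes an error of at most $\varepsilon/3$.

#### 2. Qubit correlators at complex times

The trace in (10) equals $\sum_{l=1}^N(-1)^{l+1}\binom Nl\mathrm{Tr}\,Y^{2l}$. Put $m=2l$ and $r=m-1$. Then $\mathrm{Tr}\,Y^m$ is a linear combination of traces

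$$
\mathrm{Tr}\{v_r\,\psi(s\gamma)\cdots v_0\,\psi(s\gamma)\},
$$

whose coefficients have total modulus at most one. Each $v_j$ has the form $K_i^\dagger K_{i'}$. For (1), this is one of the $\sigma_\mu$ up to a phase.

Define

$$
G(z_1,\dots,z_r)=\mathrm{Tr}\{v_r\gamma^{z_r}\cdots v_1\gamma^{z_1}v_0\gamma^{z_0}\},\qquad z_0=1-\sum_{j\ge1}z_j. \tag{14}
$$

This function is entire. Hölder's inequality for Schatten norms, with exponents $1/\mathrm{Re}\,z_j$, gives

$$
|G|\le1\quad\text{whenever }\mathrm{Re}\,z_j\ge0\text{ for all }j=0,\dots,r. \tag{15}
$$

The Mellin representation of $\psi$ on the line $\mathrm{Re}\,z=1/m$ is

$$
\psi(x)=\int_{-\infty}^\infty dt\,\varphi_m(t)\,x^{1/m+it},\qquad \varphi_m(t)=\frac1{2\sin[\pi(1/m+it)]}.
$$

Insert this for each factor $\psi$ and substitute $s=e^x$. The $m$ real powers $s^{1/m}$ turn $ds/s^2$ into $dx$. Since $\varphi_m$ is a Schwartz function, the convolution theorem gives

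$$
\int_0^\infty\frac{ds}{s^2}\,\mathrm{Tr}\{v_r\psi(s\gamma)\cdots v_0\psi(s\gamma)\}
=2\pi\int d^rt\,\prod_{j=0}^r\varphi_m(t_j)\;G\big(\tfrac1m+it_1,\dots,\tfrac1m+it_r\big), \tag{16}
$$

where $t_0=-\sum_{j\ge1}t_j$.

Therefore $Q_N=\int G\,d\nu$, where $\nu$ is a complex measure on the labels $(m,v,t)$ that does not depend on $\gamma$.

We have $|\sin\pi(a+it)|\ge\sin\pi a\,\cosh\pi t$ for $0<a<1$, and $\sin(\pi/m)\ge2/m$. Hence $|\varphi_m(t)|\le m/(4\cosh\pi t)$. Since $\int dt/\cosh\pi t=1$, the total variation of $\nu$ is at most

$$
2\pi\,2^N(N/2)^{2N}\le W_N:=N^{2N}.
$$

The same estimate shows that the region $\max_{j\ge1}|t_j|>T$ carries variation at most $4NW_Ne^{-\pi T}$. We discard this region with $T=\pi^{-1}\ln(12NW_N/\varepsilon)$. By (15), this contributes an error of at most $\varepsilon/3$.

#### 3. Continuation from forward times

Fix $t\in[-T,T]^r$ and set

$$
h(\zeta)=G(it_1+\zeta/r,\dots,it_r+\zeta/r).
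$$

By (15), $|h|\le1$ on the strip $0\le\mathrm{Re}\,\zeta\le1$. Equation (16) requires the value of $h$ at $\zeta_0=r/m$. On the boundary segment $I=\{iy:\ rT\le y\le rT+1\}$, all arguments of $G$ have the form $i\tau_j$ with $\tau_j=t_j+y/r\ge0$.

We express $h(\zeta_0)$ through the values on $I$ by Carleman's method [21]. Let

$$
\Lambda(\zeta)=\frac1{i\pi}\log\frac{e^{i\pi\zeta}-e^{-\pi rT}}{e^{i\pi\zeta}-e^{-\pi(rT+1)}} ,
$$

with the principal logarithm. This function is analytic in the open strip, and its real part is the harmonic measure of $I$. Thus $\mathrm{Re}\,\Lambda$ lies in $[0,1]$, equals one on $I$, and vanishes on the rest of the boundary.

The Poisson kernel of the strip at $\zeta_0$, on the line $\zeta=iy$, is

$$
\Pi(y)=\frac{\sin(\pi/m)}{2[\cosh\pi y+\cos(\pi/m)]}.
$$

Consequently $\mathrm{Re}\,\Lambda(\zeta_0)=\int_{rT}^{rT+1}\Pi(y)\,dy\ge e^{-\pi(rT+1)}/(2m)$.

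For $\xi>0$, apply the Poisson formula to the bounded analytic function $h\,e^{\xi[\Lambda-\Lambda(\zeta_0)]}$. On the boundary outside $I$, its modulus is at most $e^{-\xi\,\mathrm{Re}\Lambda(\zeta_0)}$. Hence

$$
\left|h(\zeta_0)-\int_{rT}^{rT+1}dy\,\Pi(y)\,e^{\xi[\Lambda(iy)-\Lambda(\zeta_0)]}\,h(iy)\right|\le e^{-\xi\,\mathrm{Re}\Lambda(\zeta_0)}. \tag{17}
$$

The kernel multiplying $h(iy)$ has $L^1$ norm at most $e^\xi$.

We choose $\xi=4Ne^{\pi(2NT+1)}\ln(3W_N/\varepsilon)$. The right side of (17) is then at most $\varepsilon/(3W_N)$ for every $m\le2N$. After integration against $\nu$, it contributes at most $\varepsilon/3$. Adding the three errors gives

$$
\left|Q(\gamma)-\int G(i\tau_1,\dots,i\tau_r)\,d\nu'\right|\le\varepsilon . \tag{18}
$$

The measure $\nu'$ is independent of $\gamma$ and has total variation at most $W_Ne^\xi$. It is supported on $m\le2N$, $\tau_j\ge0$ and $\sum_j\tau_j\le4NT+1$.

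#### 4. The protocol

Now let $\gamma$ be any Gibbs state, possibly of infinite rank, and apply (18) to its spectral truncations. The truncated $\gamma^{i\tau_j}$ converge strongly. The truncated $\gamma^{z_0}$ and $\Delta$ converge in trace norm. By (15) and dominated convergence, (18) holds for $\gamma$ itself.

Up to phases, $\gamma^{i\tau_j}=U(\beta\tau_j)$, and these phases cancel in (14). Therefore

$$
G(i\tau_1,\dots,i\tau_r)=\mathrm{Tr}\Big\{v_rU(\beta\tau_r)\cdots v_1U(\beta\tau_1)\,v_0\,\gamma\;U^\dagger\big(\beta\textstyle\sum_j\tau_j\big)\Big\}.
$$

This is a sequence of $m$ left multiplications separated by forward evolutions, so Section A measures it.

In each run we draw $(m,v,\tau)$ from the normalized measure $|\nu'|$ and perform the corresponding sequence. We multiply the weights from Section A by the phase and the total variation of $\nu'$, and take the real part as the score $X$. Equation (18) gives (5), and $|X|\le B=4^NW_Ne^\xi$.

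Finally, $N=O(\varepsilon^{-4})$ and $T=O(N\log N)$. These give the stated number of operations, duration and bound on $B$, which completes the proof of Result 3.

### E. Application to other states and measures

In this section $E$ has arbitrary finite dimension.

#### 1. States prepared from equilibrium

Let $\rho$ result from $\gamma$ by a fixed finite sequence of qubit channels and waiting periods. Assume that $\|[H,\sigma_\mu]\|_\infty\le J$ for all $\mu$. We show that $Q(\rho)$ can be estimated from local experiments on $\gamma$, at a cost that depends only on $\varepsilon$, $\beta$, $J$ and the preparation.

After a known rescaling, $\Delta$ has the form treated in Section D.1. Each $K_i$ is a product of qubit contractions and propagators, with the same total duration for all $i$. In $K_i^\dagger K_{i'}$ we may therefore replace $U(t)$ by $\gamma^{it/\beta}$. We also expand the qubit operators in the Pauli basis.

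Section D.2 then approximates $Q(\rho)$ by an integral of functions (14), against a finite measure that is independent of $H$. The number of factors and the imaginary parts of the arguments are bounded. The only new feature is that some $\mathrm{Re}\,z_j$ vanish.

Shift exponent from one power of $\gamma$ in (14) to its neighbour. The derivative of $G$ in this direction is the same trace, with the intervening $v_j$ replaced by $\pm[\ln\gamma,v_j]=\mp\beta[H,v_j]$. By Hölder's inequality, its modulus is at most $\beta J$. So $G$ is Lipschitz on the convex domain (15), with a constant that depends only on $r$ and $\beta J$.

At an arbitrarily small error, uniform in $H$, we can thus move all points to $\mathrm{Re}\,z_j\ge\eta>0$ for $j=0,\dots,r$. Section D.3 now applies to the line

$$
z_j(\zeta)=i\,\mathrm{Im}\,z_j+\zeta\,\frac{\mathrm{Re}\,z_j}{\zeta_0}\quad(j\ge1),\qquad \zeta_0=1-\mathrm{Re}\,z_0 .
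$$

The segment $I$ is placed far enough up the imaginary axis that all waiting times are nonnegative. Its harmonic measure has a positive lower bound independent of $H$, which proves the claim.

#### 2. Mutual information and entropic discord

Frenkel's formula [22], in the form given in ref. [23], states that for density matrices $\rho$ and $\chi$,

$$
S(\rho\|\chi)=\int_1^\infty\left[\frac{\mathrm{Tr}(\rho-x\chi)_+}{x}+\frac{\mathrm{Tr}(\chi-x\rho)_+}{x^2}\right]dx . \tag{19}
$$

Take $\chi=\frac12\mathbb I\otimes\rho_E=\frac14\sum_\mu\sigma_\mu\rho\sigma_\mu$, or $\chi=\rho'$. Since $\mathrm{Tr}A_+=\frac12(\|A\|+\mathrm{Tr}A)$, each numerator in (19) is an affine function of a quantity (1).

In both cases $\rho\le4\chi$, so the first term vanishes for $x\ge4$. The second term contributes at most $1/x_0$ beyond $x_0$. Both numerators lie in $[0,1]$ and are 1-Lipschitz in $x$. Finitely many quantities (1), chosen independently of the environment, therefore determine (19) to any given accuracy.

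The mutual information equals $S(\rho\|\frac12\mathbb I\otimes\rho_E)-\ln2+S(\rho_S)$, and $\rho_S$ is known from qubit tomography. The Ollivier–Zurek discord [24] is the minimum of $S(\rho\|\rho')-S(\rho_S\|\rho_S')$ over dephasing axes. Tilting the axis by an angle $\alpha$ changes $\rho'$ by $O(\alpha)$ in trace norm, uniformly in $\rho$. By (19) and the tail bound, a fixed finite grid of axes suffices. Both quantities can thus be measured locally, for the states of Sections D and E.1, at a cost independent of the size of the environment.
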